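\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint,enumerate}
\usepackage[letterpaper,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\title[Constant data, no tangent cones]{Constant data, no tangent cones: blow-ups in the two-phase problem for two elliptic operators}
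\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For harmonic measures $\omega^\pm$ on complementary NTA domains, H\"older continuity of $\log(d\omega^-/d\omega^+)$ forces the boundary to have a unique tangent cone at every point. We show that an arbitrarily small constant change in the operator on one side can destroy this conclusion, even when $\omega^+=\omega^-$. In $\RR^4$ we construct chord-arc domains with equal elliptic measures whose boundary has a circle of blow-ups at the origin, none of them a cone. In dimensions $n\geq7$ such domains exist for an open dense set of pairs of constant coefficient operators. We also prove that, for nearby operators and $\VMO$ data, the singular set still has dimension at most $n-3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper shows that blow-ups in the two-phase free boundary problem for elliptic measure can be non-unique \emph{when all of the data are constant}. Let $n\geq 3$, and let $\Omega^+$ and $\Omega^-=\RR^n\setminus\overline{\Omega^+}$ be unbounded NTA domains \cite{JK} with common boundary $\partial\Omega$. Let $A^\pm$ be constant, symmetric, positive definite matrices and put $L^\pm=\dv(A^\pm\nabla\,\cdot\,)$. We write $\omega^\pm$ for the $L^\pm$-elliptic measure of $\Omega^\pm$ with pole at infinity, which is defined up to a constant factor. When the two measures are mutually absolutely continuous, we set
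\[h=\frac{d\omega^-}{d\omega^+}.\]
A \emph{blow-up} of $\partial\Omega$ at $Q$ is a limit of $(\partial\Omega-Q)/r_i$, with $r_i\downarrow0$, in the local Hausdorff (Attouch--Wets) sense.

When $L^+=L^-=\Delta$, there is a detailed theory. By work of Kenig and Toro \cite{KT06} and Badger \cite{Badger}, the condition $\log h\in\VMO(d\omega^+)$ yields a partition
\begin{equation}\label{e:decomp}\partial\Omega=\Gamma_1\cup\dots\cup\Gamma_{d_0}\end{equation}
such that each blow-up at a point of $\Gamma_d$ is the zero cone of a homogeneous harmonic polynomial of degree $d$. Badger, Engelstein, and Toro \cite{BET17} proved that the singular set $\partial\Omega\setminus\Gamma_1$ has dimension at most $n-3$. If $\log h$ is H\"older continuous, then the blow-up at each point is unique \cite{Engelstein,BET20}. Continuity of $\log h$ does not suffice for uniqueness: the examples in \cite{BET22}, which prompted the present work, use a slowly decaying oscillation of $h$ to move through a family of cones.

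Much less is known when $L^+$ and $L^-$ are not proportional. Goering and Skorobogatova \cite{GS} showed that tangent measures are flat at almost every point of mutual absolute continuity, with respect to $\omega^\pm$. As they explain, the blow-ups no longer reduce to polynomials, and the monotonicity formulas of Almgren and of Alt, Caffarelli, and Friedman are not available. Is the description of the singular points nevertheless the same? Our main result says that it is not.

\begin{theorem}\label{t:main}
Suppose that either
\begin{enumerate}[(a)]
\item $n\geq4$, $L^+=\Delta$, and $L^-=\Delta+s_1\partial_{x_1}^2+s_2\partial_{x_2}^2$, where $(s_1,s_2)$ belongs to a certain subset of $(0,1)^2$ that accumulates at $(0,0)$; or
\item $n\geq7$, and none of the quadratic forms $A^--\lambda A^+$, $\lambda\in\RR$, is a product of two real linear forms.
\end{enumerate}
Then there exist complementary NTA domains $\Omega^\pm\subset\RR^n$ with $h\equiv1$ such that $\partial\Omega$ has a continuum of distinct blow-ups at the origin, none of which is a cone.
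\end{theorem}

\begin{remark}
The pairs in (b) form an open dense set and need not be close to each other. Condition (b) holds whenever $A^--\lambda A^+$ has rank at least $3$ for every $\lambda$. The domains are chord-arc, that is, their boundary is also Ahlfors regular. The boundary is a $C^1$ hypersurface off a linear subspace of codimension $4$, and it is invariant under a nontrivial discrete group of dilations.
\end{remark}

Although uniqueness and homogeneity are lost, the stratification and the dimension bound survive for nearby operators. Here $\VMO$ is understood locally, so it contains all continuous functions.

\begin{theorem}\label{t:structure}
Given $n\geq3$ and $M>1$, there exist $\eps_0>0$ and $d_0\geq1$ with the following property. If $\Omega^\pm$ have NTA constant $M$, $|A^\pm-I|\leq\eps_0$, and $\log h\in\VMO(d\omega^+)$, then there is a partition \eqref{e:decomp} such that:
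\begin{enumerate}[(i)]
\item every blow-up at a point of $\Gamma_d$ is the zero set of an entire solution of \eqref{e:pde} whose doubling index \eqref{e:N} stays within $1/4$ of $d$ at all scales;
\item $\Gamma_1$ is relatively open and locally Reifenberg flat with vanishing constant;
\item bounded subsets of $\partial\Omega\setminus\Gamma_1$ have upper Minkowski dimension, and hence Hausdorff dimension, at most $n-3$.
\end{enumerate}
\end{theorem}

The idea behind Theorem \ref{t:main} is to regard $\log r$ as time, as in Kirchg\"assner's spatial dynamics \cite{Kirch}. For the Laplacian, every homogeneous harmonic polynomial is a rest point. When $L^\pm=\Delta\mp\eps D$, the polynomials of a given degree begin to move with speed $O(\eps)$, and this motion need not be a gradient flow. We show that near $\re(z_1^4+z_2^4)$ it is an oscillation. A parameter in $D$ damps or amplifies the oscillation, and for the right value we obtain an exactly periodic solution. This is a Hopf bifurcation, which we treat in the manner of Crandall and Rabinowitz \cite{CR}, with changes needed because the nonlinearity is only Lipschitz. The proof has one numerical ingredient, Lemma \ref{l:numbers}, which can be checked by hand.

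The case $h\equiv1$ is closely tied to the Bellman equation with two operators; see Andersson and Mikayelyan \cite{AM} and Caffarelli, De Silva, and Savin \cite{CDS}. Fern\'andez-Real \cite{FR} recently found solutions of this equation whose Hessians are not Lipschitz. Those solutions are homogeneous. Our examples show that homogeneous solutions do not account for all singularities.

\begin{corollary}\label{c:bellman}
For $L^\pm$ and $\Omega^\pm$ as in Theorem \ref{t:main}, the equation $\min(L^+V,L^-V)=0$ has a solution $V\in C^2(\RR^n)$ with $\{L^\mp V>0\}=\Omega^\pm$. In particular, its switching surface has no tangent cone at the origin.
\end{corollary}

After some preliminaries in \S\ref{s:pde}, we prove Theorem \ref{t:main} and Corollary \ref{c:bellman} in \S\ref{s:example}, and Theorem \ref{t:structure} in \S\ref{s:structure}. The cases that we do not settle, including $n=3$ in Theorem \ref{t:main}, are listed in \S\ref{s:questions}.

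\section{The Free Boundary Equation}\label{s:pde}

We use the following equivalent form of the NTA condition, which passes to limits with the same constant $M$. Each ball $B(Q,r)$ centered on $\partial\Omega$ contains a ball of radius $r/M$ in each of $\Omega^\pm$. Any two points $X,Y\in\Omega^\pm$ are joined in $\Omega^\pm$ by a curve of length at most $M|X-Y|$ whose points $Z$ satisfy $M\dist(Z,\partial\Omega)\geq\min(|Z-X|,|Z-Y|)$.

The next facts follow from \cite{JK,KT99} by a linear change of variables. Up to a factor, there is exactly one positive solution $G^\pm$ of $L^\pm G^\pm=0$ in $\Omega^\pm$ that vanishes continuously on $\partial\Omega$. Extended by zero, it satisfies scale-invariant H\"older estimates and $L^\pm G^\pm=\omega^\pm$. The measure $\omega^\pm$ is doubling. The quantity $r^{2-n}\omega^\pm(B(Q,r))$ is comparable both to $\sup_{B(Q,r)}G^\pm$ and to the value of $G^\pm$ at a corkscrew point. All constants depend only on $n$, $M$, and ellipticity.

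Write $w_\pm=\max(\pm w,0)$. Then $h\equiv1$ means that $w=G^+-G^-$ solves
\begin{equation}\label{e:pde}L^+w_+=L^-w_-,\qquad w\in W^{1,2}_{\rm loc}.\end{equation}
Conversely, an entire solution for which $\{\pm w>0\}$ are complementary NTA domains gives an example with $h\equiv1$. Equation \eqref{e:pde} is a divergence form equation with bounded measurable coefficients, so the estimates of Caccioppoli and De Giorgi apply. If $w$ and $\tilde w$ are solutions and $|A^\pm-I|\leq\eps$, then
\begin{equation}\label{e:diff}\Delta(w-\tilde w)=\partial_i\partial_jF_{ij},\qquad|F|\leq\eps|w-\tilde w|,\end{equation}
where $F=(I-A^+)(w_+-\tilde w_+)-(I-A^-)(w_--\tilde w_-)$.

Regularity of flat free boundaries for \eqref{e:pde} is known \cite{AM}. We need only a perturbative version, which has a short proof by improvement of flatness.

\begin{lemma}\label{l:flat}
Let $w_i$ solve \eqref{e:pde} in a fixed neighborhood of $x_0$, with matrices $A_i^\pm\to I$. Suppose that $w_i\to p$ in $L^2$, where $p$ is harmonic, $p(x_0)=0$, and $\nabla p(x_0)\neq0$. Then near $x_0$ and for large $i$, the sets $\{w_i=0\}$ are $C^1$ graphs that converge in $C^1$ to $\{p=0\}$.
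\end{lemma}

\begin{proof}
For an affine function $\ell$ with $\nu=\nabla\ell/|\nabla\ell|$, the function
\[[\ell]=\frac{\ell_+}{A^+\nu\cdot\nu}-\frac{\ell_-}{A^-\nu\cdot\nu}\]
solves \eqref{e:pde}. If $|A^\pm-I|\leq\eps$, then $\ell\mapsto[\ell]-\ell\in L^\infty(B_1)$ is $C\eps$-Lipschitz on the set where $|\ell(0)|\leq2$ and $1/2\leq|\nabla\ell|\leq2$.

Let $w$ be a solution with $w(0)=0$ and $\|w-[\ell_0]\|_{L^2(B_1)}\leq\eta$, where $|\nabla\ell_0|=1$ and $\eta$ is small. Put $w^k=\rho^{-k}w(\rho^k\cdot)$ and $\eta_k=\eta\rho^{k/2}$. We construct affine functions $\ell_k$ with
\[\|w^k-[\ell_k]\|_{L^2(B_1)}\leq\eta_k,\qquad|\nabla\ell_{k+1}-\nabla\ell_k|\leq C\eta_k.\]
Given $\ell_k$, interpolation with the H\"older estimate bounds $|w^k-[\ell_k]|$ on $B_{1/2}$ by $C\eta_k^\theta(1+|\ell_k(0)|)$ for some $\theta\in(0,1)$. Evaluating at the origin, we find
\begin{equation}\label{e:sup}|\ell_k(0)|+\sup_{B_{1/2}}|w^k-[\ell_k]|\leq C\eta_k^\theta.\end{equation}
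By \eqref{e:diff} and the $L^2$ boundedness of Riesz transforms, $w^k-[\ell_k]$ is within $C\eps\eta_k$ of a harmonic function in $L^2(B_1)$. Let $\ell'$ be the affine part of this function, and set $\ell_{k+1}=\rho^{-1}(\ell_k+\ell')(\rho\,\cdot)$. The new error is at most $C(\rho+\eps\rho^{-1-n/2})\eta_k$. This is at most $\eta_{k+1}$ if we choose first $\rho$ and then $\eps$ small.

Let $\nu$ be the direction of $\lim\nabla\ell_k$. Then $|\nu-\nabla\ell_0|\leq C\eta$. By \eqref{e:sup}, $w(x)$ has the sign of $x\cdot\nu$ whenever $|x|<1/2$ and $|x\cdot\nu|>C\eta^\theta|x|^{1+\theta/2}$.

Now $w_i\to p$ locally uniformly. Given $\eta$, for $r$ small and $i$ large the above applies to $w_i(y+r\,\cdot)/(r|\nabla p(y)|)$ at every zero $y$ of $w_i$ near $x_0$. Hence the zero set is a graph with a H\"older continuous normal, which is within $C\eta$ of $\nabla p/|\nabla p|$.
\end{proof}

\section{The Example: Blow-ups That Are Not Cones}\label{s:example}

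\subsection{Description and Reduction to the Sphere}

Identify $\RR^4$ with $\mathbb{C}^2$, and let $\partial_j,\bar\partial_j$ be the complex derivatives in $z_j$. We perturb the harmonic polynomial
\[p_0=\re(z_1^4+z_2^4).\]
For $|\beta|<1/2$, define
\[D_\beta=\tfrac12(\partial_1\bar\partial_1-\partial_2\bar\partial_2)+\tfrac\beta2(\partial_j^2+\bar\partial_j^2),\qquad j=1\text{ if }\beta\geq0,\quad j=2\text{ if }\beta\leq0.\]
For $\beta\geq0$, the coefficient matrix of $D_\beta$ is $\frac18\diag(1+2\beta,1-2\beta,-1,-1)$. The \emph{swap} $z_1\leftrightarrow z_2$ fixes $p_0$ and carries $D_\beta$ to $-D_{-\beta}$. With $L^\pm=\Delta\mp\eps D_\beta$, equation \eqref{e:pde} becomes
\begin{equation}\label{e:model}\Delta w=\eps D_\beta|w|.\end{equation}

Let $H_l$ be the space of homogeneous harmonic polynomials of degree $l$, identified with their restrictions to $\Sp^3$. Let $\Pi_l$ be the orthogonal projection of $L^2(\Sp^3)$ onto $H_l$. For $\zeta\in\mathbb{C}$, define operators on $\Sp^3$ by
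\[\Delta(r^\zeta f)=r^{\zeta-2}P(\zeta)f,\qquad D_\beta(r^\zeta f)=r^{\zeta-2}K(\zeta)f,\qquad\cR=\tfrac1{14}D_\beta\Pi_6.\]
Note that $P(\zeta)=(\zeta-l)(\zeta+l+2)$ on $H_l$, and that $\cR$ takes values in $H_4$.

\begin{lemma}\label{l:symbol}
On the strip $|\re\zeta-4|\leq1/2$, the operator
\[T(\zeta)=K(\zeta+2)P(\zeta+2)^{-1}-\frac{\cR}{\zeta-4}\]
is holomorphic in $\zeta$ and uniformly bounded on $L^2(\Sp^3)$ and $W^{1,2}(\Sp^3)$. Moreover, $\|T'(\zeta)\|_{L^2\to L^2}\leq C/|\zeta|$ and
\begin{equation}\label{e:PT}P(\zeta)T(\zeta)=K(\zeta)-(\zeta+6)\cR.\end{equation}
\end{lemma}

\begin{proof}
We have $K(\zeta)=K_2+\zeta K_1+\zeta^2K_0$, where $K_j$ is a differential operator of order $j$. On $H_l$ with $l\neq6$, the eigenvalue of $P(\zeta+2)$ has modulus at least $c(l^2+|\zeta|^2)$. This gives the bounds on $H_6^\perp$. On $H_6$ the eigenvalue is $(\zeta-4)(\zeta+10)$, so the first term of $T$ has residue $K(6)\Pi_6/14=\cR$ at $\zeta=4$. Thus $T(\zeta)\Pi_6$ is a rational function that is bounded at infinity and has no pole in the strip. Finally, $\Delta D_\beta=D_\beta\Delta$ gives $P(\zeta)K(\zeta+2)=K(\zeta)P(\zeta+2)$, which implies \eqref{e:PT}.
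\end{proof}

We look for a solution of the form
\begin{equation}\label{e:ansatz}w(e^t\theta)=e^{\alpha t}W(\eps\kappa t,\theta),\qquad t\in\RR,\quad\theta\in\Sp^3,\end{equation}
where $\alpha$ is near $4$, $\kappa>0$, and $W(\tau,\theta)$ is defined on $\TT\times\Sp^3$, $\TT=\RR/2\pi\mathbb{Z}$. The $k$th Fourier mode of $W$ in $\tau$ has homogeneity $\zeta_k=\alpha+i\eps\kappa k$. Let $\mathbf T$ act on this mode as $T(\zeta_k)$; it preserves real functions. Suppose that $W\in L^2$ and $q:\TT\to H_4$ satisfy
\begin{equation}\label{e:system}W=q+\eps\mathbf T|W|,\qquad\frac{\alpha-4}{\eps}\,q+\kappa q'=\cR|W|.\end{equation}
Then $P(\zeta_k)\hat q(k)=\eps(\zeta_k+6)\cR\widehat{|W|}(k)$. By \eqref{e:PT}, it follows that $P(\zeta_k)\widehat W(k)=\eps K(\zeta_k)\widehat{|W|}(k)$ for every $k$. Hence $w$ solves \eqref{e:model} in $\RR^4\setminus\{0\}$ in the sense of distributions.

\subsection{The Linearization}

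Put $\chi=\operatorname{sign}p_0$. The derivative of $q\mapsto\cR|q|$ at $p_0$ is
\[J_\beta q=\cR(\chi q).\]
Let $\mathcal G_+$ be the group generated by the four coordinate reflections and $z_2\mapsto iz_2$, and let $\mathcal G_-$ be its conjugate under the swap. When $\pm\beta\geq0$, all of the operators above commute with $\mathcal G_\pm$. Let $\cV_\pm$ be the space of $\mathcal G_\pm$-invariant elements of $H_4$. With $u=|z_1|^2$ and $v=|z_2|^2$, a basis of $\cV_+$ is
\[E_1=\re z_1^4,\qquad E_2=\re z_2^4,\qquad R=u^2-4uv+v^2,\qquad Y=(u-3v)\re z_1^2.\]
For a homogeneous cubic $g(u,v)$, set $\Lambda(g)=\frac\pi2\fint_{\Sp^3}\chi E_1g$. We will need the four numbers
\begin{align*}
a&=\Lambda(u^3-9u^2v+9uv^2-v^3),&b&=\Lambda(u^3-9u^2v+21uv^2-5v^3),\\
c&=\Lambda(u^3-11u^2v+30uv^2-18v^3),&e&=\Lambda(16u^3-56u^2v+120uv^2-48v^3).
\end{align*}

\begin{lemma}\label{l:matrix}
We have $\cR|p_0|=J_\beta p_0=0$. For $\beta\geq0$, the matrix of $\pi J_\beta$ on $\cV_+/\RR p_0$ in the basis $E_1,R,Y$ is
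\begin{equation}\label{e:matrix}\begin{pmatrix}0&20b&\beta e\\9a&0&6\beta c\\6\beta a&20\beta b&8c\end{pmatrix}.\end{equation}
\end{lemma}

\begin{proof}
The table lists an orthogonal basis of the $\mathcal G_+$-invariant part of $H_6$. The norms are computed using the fact that $u=1-v$ is uniformly distributed on $[0,1]$ over $\Sp^3$. For the last column, note that $D_\beta f=\partial_1\bar\partial_1f+\beta\re\partial_1^2f$ when $f$ is real and harmonic.
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|l}
f&\fint f^2&D_\beta f\\\hline
f_1=u^3-9u^2v+9uv^2-v^3&1/7&9R+6\beta Y\\
f_2=(u-5v)E_1&1/14&5E_1+10\beta Y\\
f_3=(v-5u)E_2&1/14&-5E_2\\
f_4=(u^2-8uv+6v^2)\re z_1^2&1/14&8Y+\beta(6R+E_1)\\
f_5=\re z_1^6&1/14&15\beta E_1\\
f_6=E_2\re z_1^2&1/420&\beta E_2
\end{array}\]
The function $\chi$ is invariant under the swap. Its Fourier series in $(\arg z_1,\arg z_2)$ contains only frequencies $(4m_1,4m_2)$ with $m_1+m_2$ odd. Also,
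\[2(\re z_1^2)^2=u^2+E_1,\qquad2\re z_1^2\,\re z_1^6=\re z_1^8+u^2E_1.\]
Taking inner products with the $f_j$, we obtain
\begin{align*}
\tfrac\pi{14}\Pi_6(\chi E_1)&=-\tfrac\pi{14}\Pi_6(\chi E_2)=af_1,\\
\tfrac\pi{14}\Pi_6(\chi R)&=2b(f_2+f_3),\\
\tfrac\pi{14}\Pi_6(\chi Y)&=cf_4+\Lambda(u^3-3u^2v)f_5+30\Lambda(v^3-3uv^2)f_6.
\end{align*}
The first line gives $\Pi_6|p_0|=0$. To get \eqref{e:matrix}, apply $D_\beta$, use $E_2\equiv-E_1$ modulo $p_0$, and observe that $e=c+15\Lambda(u^3-3u^2v)-30\Lambda(v^3-3uv^2)$.
\end{proof}

\begin{lemma}\label{l:numbers}
We have $a<-0.00737$, $0.1039<b<0.1054$, $0.0557<c<0.0582$, and $e>2$.
\end{lemma}

\begin{proof}
Let $c_j=\binom{1/2}{j}^2$. For $x\geq y>0$, Parseval's identity for $(x+ye^{i\phi})^{1/2}$ gives
\[\frac\pi2\fint_{\TT^2}|x\cos\phi_1+y\cos\phi_2|=\fint_\TT|x+ye^{i\phi}|=\sum_{j\geq0}c_jx^{1-2j}y^{2j}.\]
In particular, $\sum c_j=4/\pi$. Apply $x\partial_x$ and $y\partial_y$ at $(x,y)=(u^2,v^2)$. This computes the angular averages of $\frac\pi2\chi E_1$ and $\frac\pi2\chi E_2$ on the region $u>v$, and the swap takes care of the region $u<v$. For $\mu_i=\Lambda(u^{3-i}v^i)$, we find
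\begin{equation}\label{e:series}\mu_i=\sum_{j\geq0}c_j\big[(1-2j)I_{4j+i}+2jI_{4j+3-i}\big],\end{equation}
where
\[I_m=\int_0^{1/2}v^m(1-v)^{5-m}\,dv=\int_0^1\frac{x^m\,dx}{(1+x)^7}.\]
These integrals satisfy $I_0=\frac{21}{128}$, $I_6=\log2-\frac{1327}{1920}$, and $mI_{m-1}+(m-6)I_m=\frac1{64}$ for $m\geq1$. To four decimals, the values of $10^3I_m$ for $m=0,\dots,11$ are therefore
\begin{gather*}164.0625,\quad29.6875,\quad10.9375,\quad5.7292,\quad3.6458,\quad2.6042,\\2.0013,\quad1.6156,\quad1.3502,\quad1.1577,\quad1.0121,\quad0.8984.\end{gather*}
On $[0,1]$ we have $x^4(1+x)^{-7}\leq2^{-7}$ and $|(1-2j)x^i+2jx^{3-i}|\leq1+6j(1-x)$. So for $j\geq3$, the bracket in \eqref{e:series} has modulus at most
\[\frac1{128}\left(\frac1{4j-3}+\frac{6j}{(4j-3)(4j-2)}\right)\leq\frac1{128}\cdot\frac{14}{45}.\]
Since $(c_0,c_1,c_2)=(1,\frac14,\frac1{64})$, we have $\sum_{j\geq3}c_j=\frac4\pi-\frac{81}{64}<0.00762$. The terms with $j\geq3$ thus contribute less than $1.9\cdot10^{-5}$. Adding the first three terms gives
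\[(\mu_0,\mu_1,\mu_2,\mu_3)=(0.163952,\ 0.030046,\ 0.011764,\ 0.007190),\]
with an error below $2\cdot10^{-5}$ in each entry. Consequently,
\begin{align*}a&=-0.007776\pm0.0004,&b&=0.104632\pm0.00072,\\c&=0.056946\pm0.0012,&e&=2.007216\pm0.0048.\qedhere\end{align*}
\end{proof}

\begin{lemma}[eigenvalue crossing]\label{l:crossing}
For small $\pm\beta\geq0$, the operator $J_\beta$ on $\cV_\pm$ has four simple eigenvalues: $0$, a nonzero real number, and a pair $\rho_\beta+i\kappa_\beta$, $\rho_\beta-i\kappa_\beta$ with $\kappa_\beta>0$. Moreover, $\rho_0=0$, and $\rho_\beta$ has the sign of $\beta$ when $\beta\neq0$.
\end{lemma}

\begin{proof}
At $\beta=0$, the eigenvalues of \eqref{e:matrix} are $8c$ and $\pm i\sqrt{180|a|b}$. For $\beta\geq0$, write its characteristic polynomial as $x^3-e_1x^2+e_2x-e_3$. Then
\[e_1=8c,\qquad e_2=-180ab-\beta^2(6ae+120bc),\qquad e_3=-1440abc+180\beta^2ab(e+4c).\]
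Hence
\[e_1e_2-e_3=12b\beta^2\Big[|a|\Big(\frac{4ce}b+60c+15e\Big)-80c^2\Big].\]
By Lemma \ref{l:numbers}, the first term in the bracket exceeds $0.276$, while $80c^2<0.272$. A cubic with roots $x_0$ and $\rho\pm i\kappa$ has $e_1e_2-e_3=2\rho((x_0+\rho)^2+\kappa^2)$. Therefore $\rho_\beta>0$ for small $\beta>0$. Finally, the swap conjugates $J_{-\beta}$ on $\cV_-$ to $-J_\beta$ on $\cV_+$.
\end{proof}

\subsection{Periodic Solutions}

\begin{lemma}\label{l:periodic}
For every sufficiently small $\eps>0$, there exist $\beta\in(-\frac12,\frac12)$, $\alpha=4+O(\eps)$, $\kappa\in[\kappa_0/2,2\kappa_0]$, and a solution $(W,q)$ of \eqref{e:system} such that $W\in W^{1,2}(\TT\times\Sp^3)$, $W$ is not independent of $\tau$, and
\begin{equation}\label{e:close}\|q-p_0\|_{L^\infty}\leq C\sqrt\eps,\qquad\|W-q\|_{L^2}\leq C\eps.\end{equation}
\end{lemma}

\begin{proof}
Put $\delta=\sqrt\eps$, $q=p_0+\delta\psi$, and $\alpha=4+\eps\delta\lambda$. For $\pm\beta\geq0$, let $X_\pm$ be the affine space of quadruples
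\[\xi=(\psi,\lambda,\kappa,\gamma)\in W^{1,2}(\TT;\cV_\pm)\times\RR^3\]
such that $\hat\psi(0)\perp p_0$ and the $R$-coordinate of $\hat\psi(1)$ equals $1$. Here $\gamma$ is an artificial damping, which we will remove at the end. Consider the equation
\begin{equation}\label{e:reduced}\Phi_\beta(\xi)=\cN(\xi)\quad\text{in }L^2(\TT;\cV_\pm),\end{equation}
where
\begin{align*}
\Phi_\beta(\xi)&=\lambda p_0+\kappa\psi'+\gamma\psi-J_\beta\psi,\\
\cN(\xi)&=-\delta\lambda\psi+\delta^{-1}\cR\big(|W|-|p_0|-\delta\chi\psi\big),
\end{align*}
and $W$ is determined by the first equation in \eqref{e:system}. Since $\cR|p_0|=0$, equation \eqref{e:reduced} with $\gamma=0$ is exactly the second equation in \eqref{e:system}.

\emph{Step 1: the linear problem.} Let $\phi_\beta$ be the eigenvector of $J_\beta$ with eigenvalue $\rho_\beta+i\kappa_\beta$ whose $R$-coordinate is $1$. By \eqref{e:matrix}, it exists for small $\beta$. Put $\psi_\beta=2\re(e^{i\tau}\phi_\beta)$. Then $\xi_\beta=(\psi_\beta,0,\kappa_\beta,\rho_\beta)$ is a zero of $\Phi_\beta$. The derivative $\mathcal L=D\Phi_0(\xi_0)$ is
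\[\mathcal L(\dot\psi,\dot\lambda,\dot\kappa,\dot\gamma)=\dot\lambda p_0+\kappa_0\dot\psi'-J_0\dot\psi+\dot\kappa\psi_0'+\dot\gamma\psi_0.\]
Lemma \ref{l:crossing} shows that $\mathcal L$ is an isomorphism, as we check one Fourier mode at a time. On mode $0$, the normalization excludes the kernel of $J_0$, and $\dot\lambda p_0$ complements its range. On mode $1$, the normalization excludes the kernel of $i\kappa_0-J_0$, and $(\dot\gamma+i\dot\kappa)\phi_0$ complements its range. For $|k|\geq2$, the matrix $ik\kappa_0-J_0$ has an inverse of norm $O(1/|k|)$.

We may therefore fix a closed ball $\mathcal B_\pm\subset X_\pm$ about $\xi_0$, of radius $r_0<\kappa_0/2$, and a small $\beta_0>0$ with the following property. For $0\leq\pm\beta\leq\beta_0$, the map $\xi\mapsto\xi-\mathcal L^{-1}\Phi_\beta(\xi)$ is $\frac14$-Lipschitz on $\mathcal B_\pm$, and $\|\xi_\beta-\xi_0\|\leq r_0/4$.

\emph{Step 2: the nonlinear term.} Let $\xi\in\mathcal B_\pm$. By Lemma \ref{l:symbol}, the map $Z\mapsto\eps\mathbf T|q+Z|$ is a contraction of $L^2(\TT\times\Sp^3)$ that preserves a ball in $W^{1,2}$. Its fixed point $Z=W-q$ is thus in $W^{1,2}$, is $\mathcal G_\pm$-invariant, and satisfies $\|Z\|_2\leq C\eps$. The bound on $T'$ shows that $\mathbf T$ is Lipschitz in $(\lambda,\kappa)$, uniformly in $\eps$. Hence, for $\xi_1,\xi_2\in\mathcal B_\pm$,
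\[\|Z_1-Z_2\|_2\leq C\eps\|\xi_1-\xi_2\|.\]
Write $|W_1|-|W_2|=m(W_1-W_2)$, where $|m|\leq1$ and $m=\chi$ outside of the set
\[\{|p_0|\leq|W_1-p_0|+|W_2-p_0|\}.\]
Because $\|W_j-p_0\|_2\leq C\delta$ and $\{p_0=0\}$ is a null set, $\|m-\chi\|_2\to0$ uniformly as $\eps\to0$. Since $W^{1,2}(\TT)\subset L^\infty(\TT)$, we get
\[\|\cN(\xi_1)-\cN(\xi_2)\|_2\leq C\big(\delta+\|m-\chi\|_2+\eps/\delta\big)\|\xi_1-\xi_2\|=o(1)\|\xi_1-\xi_2\|.\]
The same computation with $W_2$ replaced by $p_0$ gives $\|\cN(\xi)\|_2=o(1)$.

\emph{Step 3: removing the damping.} For small $\eps$, the map $\xi\mapsto\xi-\mathcal L^{-1}(\Phi_\beta(\xi)-\cN(\xi))$ is a $\frac12$-contraction of $\mathcal B_\pm$ into itself. Its fixed point solves \eqref{e:reduced} and lies within $o(1)$ of $\xi_\beta$. It depends continuously on $\beta$ in each of $[0,\beta_0]$ and $[-\beta_0,0]$.

At $\beta=0$, the problem is invariant under both $\mathcal G_+$ and $\mathcal G_-$. Both contractions then preserve the set of $\xi$ for which $\psi$ takes values in $\cV_+\cap\cV_-$, and they agree on this set, which contains $\xi_0$. So their fixed points coincide.

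It follows that the last coordinate $\gamma$ of the fixed point is continuous on $[-\beta_0,\beta_0]$ and equals $\rho_\beta+o(1)$. By Lemma \ref{l:crossing}, it vanishes for some $\beta$. For this $\beta$ we have solved \eqref{e:system}. If $W$ were independent of $\tau$, then so would be $q=W-\eps\mathbf T|W|$, contrary to $\hat\psi(1)\neq0$.
\end{proof}

\subsection{Geometric Properties and Potential Theory}

Define $w$ by \eqref{e:ansatz}, with $W$ from Lemma \ref{l:periodic}. With $\varrho=\exp(2\pi/(\eps\kappa))$, we have
\begin{equation}\label{e:dss}w(\varrho x)=\varrho^\alpha w(x).\end{equation}
As $\alpha>3$, this implies $w\in W^{1,2}_{\rm loc}(\RR^4)$. A point has zero capacity, so \eqref{e:model} holds in all of $\RR^4$, and $w$ is continuous. Put $\Omega^\pm=\{\pm w>0\}$ and $\Sigma=\{w=0\}$.

\begin{lemma}\label{l:geometry}
For small $\eps$, the sets $\Omega^\pm$ are complementary chord-arc domains with constants independent of $\eps$, and $\omega^+=\omega^-$. Their common boundary is $\Sigma$, which is $C^1$ away from the origin. The blow-ups of $\Sigma$ at the origin are the sets $r\Sigma$, $r>0$. They form a circle, and none of them is a cone.
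\end{lemma}

\begin{proof}
The gradient of $p_0$ vanishes only at the origin, so $S=\{p_0=0\}\cap\Sp^3$ is a smooth surface. The Fermat curve $\{z_1^4+z_2^4=1\}$ is connected, and hence so is
\[\{p_0>0\}=\{\mu z:z_1^4+z_2^4=1,\ \mu\neq0,\ |\arg\mu|<\pi/8\}.\]
Multiplication by $e^{i\pi/4}$ maps this set onto $\{p_0<0\}$. Thus $\{\pm p_0>0\}$ are cones over smooth connected domains of the sphere, and they are chord-arc.

Consider the rescalings $e^{-\alpha t}w(e^t\,\cdot)$ on the annulus $B_4\setminus B_{1/4}$. By \eqref{e:close},
\[\int_{t-2}^{t+2}\|(W-q)(\eps\kappa t',\cdot)\|_{L^2(\Sp^3)}^2\,dt'\leq\frac{C\eps^2}{\eps\kappa}\leq C\eps.\]
So the rescalings converge to $p_0$ in $L^2$ as $\eps\to0$, uniformly in $t$. By De Giorgi's estimate they also converge locally uniformly. Lemma \ref{l:flat} now shows that, in the coordinates $(t,\theta)$, the set $\Sigma\setminus\{0\}$ is a normal graph over $\RR\times S$ with small $C^1$ norm, and that $w$ has opposite signs on its two sides.

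Cutting off the graph map in a collar of $\RR\times S$ produces a diffeomorphism of $\RR\times\Sp^3$ that preserves $t$ and is uniformly $C^1$ close to the identity. It induces a bi-Lipschitz map of $\RR^4$ that takes $\{\pm p_0>0\}$ onto $\Omega^\pm$. Hence $\Omega^\pm$ are chord-arc. By \S\ref{s:pde}, we may take $G^\pm=w_\pm$, and then $\omega^+=\omega^-$.

By \eqref{e:dss}, the family $r\Sigma$ is periodic in $\log r$, so it is precisely the family of blow-ups. Suppose that $\Sigma$ were a cone. Then $\Omega^\pm$ would be cones, and uniqueness of $G^\pm$ would make $w_+$ and $w_-$ homogeneous. By \eqref{e:dss}, both would have degree $\alpha$. Then $W$ would be independent of $\tau$, which is false. Therefore the closed group $\{r>0:r\Sigma=\Sigma\}$ is discrete and nontrivial, and the last assertion follows.
\end{proof}

\begin{remark}
Any frequency function that is invariant under dilations and under multiplication of the solution by positive constants is periodic in $\log r$ when evaluated on $w$. If it is monotone, then it is constant. So \eqref{e:pde} has no monotonicity formula of Almgren type whose equality case detects homogeneity.
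\end{remark}

\subsection{Other Pairs of Operators}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $w$ solves \eqref{e:model}, then $-w(z_2,z_1)$ solves it with $-\beta$ in place of $\beta$. We may thus assume that $\beta\geq0$. Let $\tilde A^\pm$ be the coefficient matrices of $\Delta\mp\eps D_\beta$. The eigenvalues of $\tilde A^-$ relative to $\tilde A^+$ are proportional to
\[(1,\ 1,\ 1+s_1,\ 1+s_2),\qquad0<s_1\leq s_2\leq C\eps.\]

Suppose that $U:\RR^n\to\RR^4$ is linear and $UA^\pm U^T=k_\pm\tilde A^\pm$ for some $k_\pm>0$. Then
\[k_+^{-1}w_+\circ U-k_-^{-1}w_-\circ U\]
solves \eqref{e:pde} for $A^\pm$. Its phases $U^{-1}\Omega^\pm$ are linear images of $\Omega^\pm\times\RR^{n-4}$. By Lemma \ref{l:geometry}, they have all of the required properties. In case (a), we let $U$ be the projection onto the first four coordinates followed by a suitable linear isomorphism.

In case (b), normalize $A^+=I$ and let $a_1\leq\dots\leq a_n$ be the eigenvalues of $A^-$. We use the theorem of Fan and Pall \cite{FP}: if $m_1\leq\dots\leq m_4$ and
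\begin{equation}\label{e:FP}a_i\leq m_i\leq a_{n-4+i}\qquad(1\leq i\leq4),\end{equation}
then the compression of $A^-$ to some four-dimensional subspace has eigenvalues $m_i$.

Put $\lambda=a_4$, and note that $\lambda\leq a_{n-3}$ because $n\geq7$. A real quadratic form is a product of two real linear forms exactly when it has at most one positive and at most one negative eigenvalue. So $a_{n-1}>\lambda$ or $a_2<\lambda$. In the first case, \eqref{e:FP} holds for small $\eps$ with
\[(m_1,\dots,m_4)=\lambda\,(1,\ 1,\ 1+s_1,\ 1+s_2),\]
and this provides $U$. In the second case, it holds with
\[(m_1,\dots,m_4)=\lambda\,\big((1+s_2)^{-1},\ (1+s_1)^{-1},\ 1,\ 1\big).\]
We then argue in the same way with $-w$, which solves \eqref{e:pde} with $\tilde A^+$ and $\tilde A^-$ exchanged.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:bellman}]
Choose a tempered solution $V_0$ of $\Delta V_0=\eps|w|$ in $\RR^4$. It is $C^2$, since $w$ is locally H\"older continuous. By \eqref{e:model}, $w-D_\beta V_0$ is harmonic and tempered, so it is a polynomial.

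Each map $D_\beta:H_{l+2}\to H_l$ is onto. Indeed, its adjoint for the Fischer inner product multiplies by the symbol of $D_\beta$ and takes the harmonic part. This adjoint is injective, because the irreducible polynomial $|x|^2$ divides neither the symbol nor any nonzero harmonic polynomial.

Adding a harmonic polynomial to $V_0$, we thus obtain $V$ with $\Delta V=\eps|w|$ and $D_\beta V=w$. Then $(\Delta\mp\eps D_\beta)V=2\eps w_\mp$, and $V\circ U$ is the required solution.
\end{proof}

\section{The Singular Set for Nearby Operators}\label{s:structure}

In place of a monotonicity formula, we use the fact that the doubling index cannot climb from one integer to the next. Arguments of this kind appear in \cite{LS,Li} and, in geometric form, in \cite{BET17}. The additional ingredient is an exact splitting lemma for solutions that are not homogeneous.

\subsection{Compactness and the Doubling Index}

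Assume that $|A^\pm-I|\leq1/2$. Let $\cS$ be the set of entire solutions of \eqref{e:pde} such that $w(0)=0$ and $\{\pm w>0\}$ are complementary NTA domains with constant $M$. Put
\begin{equation}\label{e:N}\|w\|_s=\Big(\fint_{B_s}w^2\Big)^{1/2},\qquad N(w,s)=\log_2\frac{\|w\|_s}{\|w\|_{s/2}}.\end{equation}
We say that $w\in\cS$ \emph{has degree $d$} if $|N(w,s)-d|\leq1/4$ for all $s>0$. For the domains in Theorem \ref{t:structure} and $Q\in\partial\Omega$, define
\[w_{Q,r}(x)=r^{n-2}\left(\frac{G^+(Q+rx)}{m^+(Q,r)}-\frac{G^-(Q+rx)}{m^-(Q,r)}\right),\qquad m^\pm(Q,r)=\int\Big(1-\frac{|y-Q|}r\Big)_+d\omega^\pm(y).\]
The function $N(Q,r):=N(w_{Q,r},1)$ is continuous. By the estimates in \S\ref{s:pde}, there is an integer $d_0=d_0(n,M)$ that bounds all of these indices. In particular, elements of $\cS$ have polynomial growth.

\begin{lemma}\label{l:compact}
\begin{enumerate}[(i)]
\item Let $w_i$ belong to the classes $\cS$ for matrices $A_i^\pm\to A^\pm$, with $\|w_i\|_1=1$. Then a subsequence converges locally uniformly to an element of the class $\cS$ for $A^\pm$.
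\item Let $Q_i\in\partial\Omega$ be bounded and $r_i\to0$. Along a subsequence, $w_{Q_i,r_i}\to w\in\cS$ and $(\partial\Omega-Q_i)/r_i\to\{w=0\}$. If in addition $Q_i'\in\partial\Omega$, $(Q_i'-Q_i)/r_i\to y$, and $s_i\to s>0$, then $N(Q_i',s_ir_i)\to N(w(y+\cdot),s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is the blow-up argument of \cite{KT06}; see also \cite{GS}. Pass to a subsequence along which the signed distance functions of the domains converge. The limit domains are complementary and NTA with constant $M$, and the boundaries converge. By \S\ref{s:pde} and the inequalities of Harnack and Caccioppoli, the normalized Green functions subconverge, locally uniformly and weakly in $W^{1,2}_{\rm loc}$, to multiples of those of the limit domains. The elliptic measures then converge weakly.

In (i), the two limit measures are equal, and the normalization makes them nonzero. In (ii), the John--Nirenberg inequality provides, for each $R>1$, constants $h_i$ such that
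\[\fint_{B(Q_i,Rr_i)}|h/h_i-1|\,d\omega^+\to0.\]
So the limit measures are proportional, and they are equal by the choice of $m^\pm$. Because they are equal, $w_{Q_i',s_ir_i}$ converges to a positive multiple of $w(y+s\,\cdot)$.
\end{proof}

\begin{lemma}\label{l:drop}
There exist $\sigma\in(0,1)$ and $\eps_0>0$, depending on $n$ and $M$, such that the following hold whenever $|A^\pm-I|\leq\eps_0$, $w\in\cS$, and $d\in\{1,\dots,d_0\}$:
\begin{enumerate}[(i)]
\item $N(w,1)>3/4$;
\item if $N(w,1)\leq d+3/4$, then $N(w,s)<d+1/4$ for all $s\in[\sigma^2,\sigma]$;
\item if $w$ has degree $d\geq2$, then $w$ is not invariant under translations along a subspace of dimension $n-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{l:compact}(i), counterexamples with $A_i^\pm\to I$ would subconverge to a counterexample with $A^\pm=I$. So we may assume that $w$ is a harmonic polynomial with $w(0)=0$. Normalize it so that $\|w\|_s^2=\sum_{l\geq1}b_ls^{2l}$, with $b_l\geq0$ and $\sum b_l=1$. Then $N\geq1$, which gives (i).

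In (ii), the hypothesis implies $\sum_{l\leq d}b_l\geq4^{-d-3/4}-4^{-d-1}=:k_d>0$. It follows that $4^{N(w,s)}\leq4^d(1+s^2/k_d)$ for $s\leq1$, and we choose $\sigma$ accordingly.

In (iii), $N(w,s)$ tends to the lowest and highest degrees present in $w$ as $s\to0$ and $s\to\infty$. Hence $w$ is homogeneous of degree $d$. If it depended on only two variables, then $\{w>0\}$ would have $d\geq2$ components.
\end{proof}

\subsection{Splitting and the Dimension Bound}

\begin{lemma}[splitting without homogeneity]\label{l:split}
If $\eps_0$ is small enough and $w\in\cS$ has degree $d\in\{1,\dots,d_0\}$, then the set
\[\{y:w(y)=0\text{ and }w(y+\cdot)\text{ has degree }d\}\]
spans a proper subspace of $\RR^n$. If $d\geq2$, this subspace has dimension at most $n-3$.
\end{lemma}

\begin{proof}
Let $y$ belong to the set, and put $\varphi=w(y+\cdot)-w$. Both functions have degree $d$, so $\|\varphi\|_s\leq Cs^{d-1/4}$ for small $s$. For large $s$, Caccioppoli's inequality gives
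\[\|\varphi\|_s\leq C|y|\,\|\nabla w\|_{2s}\leq Cs^{-1}\|w\|_{4s}\leq Cs^{d-3/4}.\]
Hence $\tilde\varphi(t,\theta)=e^{-(d-1/2)t}\varphi(e^t\theta)$ belongs to $L^2(\RR\times\Sp^{n-1})$.

Write \eqref{e:diff} in these coordinates, weight $F$ in the same way, and take the Fourier transform in $t$. At frequency $\xi$, put $\zeta=d-\frac12+i\xi$. On spherical harmonics of degree $l$, the Laplacian becomes multiplication by $(\zeta-l)(\zeta+l+n-2)$, which has modulus at least $c(1+l^2+\xi^2)$. Each $\partial_i\partial_j$ becomes an operator $K_2+\zeta K_1+\zeta^2K_0$ on the sphere, with $K_m$ of order $m$. By Plancherel's theorem,
\[\|\tilde\varphi\|_{L^2}\leq C\|\tilde F\|_{L^2}\leq C\eps_0\|\tilde\varphi\|_{L^2},\qquad C=C(n,d_0).\]
For small $\eps_0$ this forces $\varphi=0$. Thus $y$ is a period of $w$.

By Lemma \ref{l:compact}(i), the blow-downs $w(R\,\cdot)/\|w\|_R$ subconverge as $R\to\infty$ to some $w_\infty\in\cS$ of degree $d$. This function is invariant along the line $\RR y$ for every period $y$ of $w$, and so along their span. The span is proper because $w_\infty$ is not constant. For $d\geq2$, apply Lemma \ref{l:drop}(iii).
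\end{proof}

\begin{proof}[Proof of Theorem \ref{t:structure}]
Let $\Gamma_d$ be the set of $Q\in\partial\Omega$ such that $|N(Q,r)-d|<1/4$ for all small $r$. Fix a compact set $E\subset\partial\Omega$. By Lemmas \ref{l:compact}(ii) and \ref{l:drop}, there is $r_E>0$ such that for $Q\in E$, $r\leq r_E$, and $1\leq d\leq d_0$, we have $N(Q,r)>3/4$ and
\[N(Q,r)\leq d+\tfrac34\quad\Longrightarrow\quad N(Q,sr)<d+\tfrac14\text{ for all }s\in[\sigma^2,\sigma].\]
By iteration, the conclusion holds for all $s\leq\sigma$. Define
\[r_d(Q)=\sup\{r\leq r_E:N(Q,r)\leq d+\tfrac34\},\qquad\sup\emptyset=0.\]
Then $0=r_0(Q)\leq r_1(Q)\leq\dots\leq r_{d_0}(Q)=r_E$, and
\begin{equation}\label{e:plateau}|N(Q,r)-d|<\tfrac14\quad\text{whenever}\quad r_{d-1}(Q)<r<\sigma r_d(Q).\end{equation}
Thus $Q\in\Gamma_d$ for the least $d$ with $r_d(Q)>0$. This gives the partition, and (i) follows from Lemma \ref{l:compact}(ii).

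To prove (ii), let $Q\in\Gamma_1$ and let $E$ be a compact neighborhood of $Q$. By continuity of $N$, the function $r_1$ has a positive lower bound near $Q$. So $\Gamma_1$ is open. Let $w$ be any limit of functions $w_{Q_i,t_i}$ with $Q_i\to Q$ and $t_i\to0$. By \eqref{e:plateau}, $w(y+\cdot)$ has degree $1$ for every zero $y$ of $w$. By Lemma \ref{l:split}, the set $\{w=0\}$ lies in a hyperplane. It separates $\RR^n$, so it is the whole hyperplane. This proves (ii).

For (iii), we follow the counting scheme of Cheeger, Naber, and Valtorta \cite{CNV}. Fix $\eta\in(0,1/2)$. We claim that there is $\Theta>1$ with the following property. Suppose that $2\leq d\leq d_0$, that $\Theta r\leq r_E$, that $E'\subset E$ has diameter at most $2r$, and that
\[|N(Q,s)-d|\leq\tfrac14\quad\text{for all }Q\in E'\text{ and }s\in[r/\Theta,\Theta r].\]
Then $E'$ lies within distance $\eta r$ of an affine subspace of dimension $n-3$. Otherwise, take counterexamples with $\Theta\to\infty$ and blow up at a point of $E'$ at scale $r$. The limit $w$ has degree $d$, and so does $w(y+\cdot)$ for every limit point $y$ of the rescaled sets $E'$. These points do not lie in a subspace of dimension $n-3$, contrary to Lemma \ref{l:split}.

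Now let $Q\in E\setminus\Gamma_1$, so that $r_1(Q)=0$. Give an integer $j\geq0$ the label $d$ if
\[[\eta^j/\Theta,\Theta\eta^j]\subset(r_{d-1}(Q),\sigma r_d(Q)).\]
Only labels $d\geq2$ occur, and the integers with a given label form an interval. The number of unlabeled integers is bounded by a constant $k$ that is independent of $Q$.

Sort the points of $E\setminus\Gamma_1$ according to the labels of $0,\dots,m-1$. There are at most $(m+1)^{2d_0}$ classes. Cover each class by balls of radius $\eta^j$, successively for $j=0,\dots,m$. Passing from $j$ to $j+1$ multiplies the number of balls by at most $C_n\eta^{-n}$. If $j$ is labeled, then \eqref{e:plateau} and the claim improve this factor to $C_n\eta^{3-n}$. Hence $E\setminus\Gamma_1$ is covered by
\[C_E(m+1)^{2d_0}\,\eta^{-3k}\,(C_n\eta^{3-n})^m\]
balls of radius $\eta^m$. Its upper Minkowski dimension is therefore at most $n-3+\log C_n/\log(1/\eta)$. Letting $\eta\to0$ completes the proof.
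\end{proof}

\section{Open Questions and Further Directions}\label{s:questions}

Theorem \ref{t:main} leaves out the pairs for which some $L^--\lambda L^+$ factors into real first order operators. These include the proportional pairs, for which blow-ups are unique. In $\RR^3$ they include every pair, as one sees by taking $\lambda$ to be the middle eigenvalue of $A^-$ relative to $A^+$.

\begin{question}
Suppose that $L^--\lambda L^+$ factors for some $\lambda$, and that $h\equiv1$. Must blow-ups be unique cones? In particular, is this so in $\RR^3$?
\end{question}

The restriction $n\geq7$ enters only through \eqref{e:FP}, which lets us find a subspace on which the two operators are nearly proportional.

\begin{question}
Does Theorem \ref{t:main}(b) hold for $4\leq n\leq6$?
\end{question}

Finally, Theorem \ref{t:structure} is perturbative. Its proof uses the gaps between the degrees of harmonic polynomials, and we have no substitute for these gaps when $A^+$ and $A^-$ are far apart.

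\begin{question}
Does the singular set have dimension at most $n-3$ for all pairs $A^\pm$ and all complementary NTA domains with $h\equiv1$?
\end{question}

\end{document}
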